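# Trees of alleles with rare neutral mutations: an exact convergence criterion and the heavy-tailed phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the rescaled tree of alleles of a Galton–Watson process with neutral mutations to converge in $\ell^1$. The offspring law may vary with $n$, and the numbers of clones and mutants may be arbitrarily dependent. We also give an exact criterion for the tree conditioned on non-extinction. For a fixed critical offspring law with tail index $\alpha\in[1,2)$, we find the limit for every relation between the mutation rate and the initial population size. There are three regimes. This corrects and extends the stable limit theorem of Blancas and Rivero.

## 1. Introduction

### 1.1 The model

Each individual of a Galton–Watson population has $\xi^c$ clone children and $\xi^m$ mutant children. Every mutant carries a new allele. We always assume $E\xi^c\le1$ and $P(\xi^c=1)<1$, so the clone family of an individual is finite. Let $T$ be its size and $M$ the number of mutant children of its members. Put $g(x,y)=E[x^{\xi^c}y^{\xi^m}]$ and $\varphi(x,y)=E[x^Ty^M]$. The branching property gives
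$$\varphi(x,y)=x\,g(\varphi(x,y),y).\tag{1}$$
We speak of *independent mutations* when each of the $\xi=\xi^c+\xi^m$ children is a mutant with probability $p\in(0,1)$, independently of the others.

Let $\mathbb U=\bigcup_{k\ge0}\mathbb N^k$. The *tree of alleles* $(A_u,d_u)_{u\in\mathbb U}$ records the size $A_u$ of each allelic family and the number $d_u$ of families that it founds. With $a$ ancestors of one type, its law is as follows [4, Lemma 2].

- The root $(A_\varnothing,d_\varnothing)$ is a sum of $a$ independent copies of $(T,M)$.
- Given the levels up to $k$, the vertices of level $k$ reproduce independently. The children of $u$ are $d_u$ independent copies of $(T,M)$, ranked by decreasing first coordinate and padded with zeros. Ties are broken at random.

Let $\nu$ be a measure on $(0,\infty)\times[0,\infty)$, with coordinates $(t,y)$. A *$\nu$-cascade* $(Z_u,D_u)_{u\in\mathbb U}$ is built from its root in the same way, except that the children of $u$ are the ranked atoms of a Poisson measure of intensity $D_u\nu$. If $D_\varnothing=Z_\varnothing$ and $\nu$ is the image of a measure $\mu$ under $t\mapsto(t,t)$, then $(Z_u)$ is Bertoin's *tree-indexed continuous-state branching process* (CSBP) with reproduction measure $\mu$.

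### 1.2 Previous results

Following [3], Bertoin [4, Theorem 1] treated a fixed critical law of finite variance, with independent mutations, $a\sim xn$ and $p\sim c/n$. He proved finite-dimensional convergence to a tree-indexed CSBP with inverse Gaussian reproduction measure. Blancas, Fittipaldi and Hernández-Torres [8] extended this to finitely many alleles.

Blancas and Rivero [10] constructed the process conditioned on non-extinction. In the finite variance case they proved convergence of its level sums. Their Theorem 1.8 (arXiv numbering) concerns tails of index $\alpha\in(1,2)$, with
$$r(n)\asymp 1/P(\xi>n),\qquad p\sim c/n,\qquad a\sim x\,r(n)p.\tag{2}$$
It states that $(A_u/r(n),\,d_u/(r(n)p))$ converges in finite-dimensional distributions to $(Z_u,Z_u)$, with reproduction measure proportional to $t^{-1-1/\alpha}dt$.

**That statement needs correction.** Criticality gives $EM=1$, so $Ed_1\le E\sum_jd_j=a$. By Fatou's lemma, any limit of $d_1/(r(n)p)$ has finite mean. The proposed limit $Z_1$ has infinite mean. In the proof in [10], the starting point of a random walk is divided by $r(n)p$ while its increments are divided by $n$.

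Recently, Blancas and Fittipaldi [7] stated a multitype limit for the level sums, in which the equation $\kappa^\alpha+c\kappa=\lambda$ appears. Their proof relies on [10] and keeps its normalisation. They leave open the convergence of the multitype tree and of the conditioned process.

Several related results do not involve the genealogy of alleles. Berzunza Ojeda and Holmgren [5] obtain ranked percolation cluster sizes of size-conditioned stable trees from a stable excursion with drift. Wachtel [16] describes the transition in the tail of ladder epochs under a small drift. The Cauchy case without mutations is studied in [1, 14].

### 1.3 What is new

- Theorem 1 replaces the earlier sufficient conditions by a necessary and sufficient one, for arbitrary triangular arrays. It also strengthens finite-dimensional convergence to $\ell^1$ convergence, over all levels at once in the (sub)critical case.
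- Theorem 2 gives an exact criterion for the conditioned tree, including its genealogy.
- Theorem 3 covers all vanishing mutation rates for tail index $\alpha\in[1,2)$, including the boundary case $\alpha=1$.
- Theorem 4 shows that a stable domain of attraction is necessary for an $\ell^1$ limit.
- Corollary 5 answers the two questions of [7], with the corrected scaling.

## 2. Results

### 2.1 Arbitrary arrays

Let the law of $(\xi^c,\xi^m)$ depend on $n$, and let $a_n,r_n\to\infty$ be integers. We often drop the index $n$. Start from $a_n$ ancestors and set
$$\mathbf A^n=\Big(\frac{A_u}{r_n},\frac{d_u}{a_n}\Big)_{u\in\mathbb U},\qquad (X^n,Y^n)=\frac1{a_n}\sum_{i=1}^{r_n}(\xi_i^c-1,\ \xi_i^m),$$
where the summands are i.i.d. Call a random vector *nontrivial* if neither coordinate is almost surely zero. Our condition is a two-dimensional form of Grimvall's [12]:

**(W)** $(X^n,Y^n)$ converges in law to a nontrivial limit.

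The limit is then the value at time 1 of a Lévy process $(X,Y)$, where $X$ has no negative jumps and $Y$ is a subordinator. Put
$$\Psi(\lambda,\theta)=\log Ee^{-\lambda X_1-\theta Y_1},\qquad\lambda,\theta\ge0.$$
For $K\le\infty$, let $\ell^1_K$ be the space of summable $\mathbb R^2$-valued arrays indexed by $\{u:|u|\le K\}$.

**Theorem 1.**

(a) *The root $\mathbf A^n_\varnothing$ converges in law to a nontrivial limit if and only if (W) holds. The limit is infinitely divisible with Laplace transform $e^{-\Phi}$, where for $q>0$ the number $\Phi(q,\theta)$ is the unique solution $\lambda\ge0$ of $\Psi(\lambda,\theta)=q$. Let $\nu$ be its Lévy measure.*

(b) *Fix $1\le K<\infty$. Then $\mathbf A^n$ converges in law in $\ell^1_K$ to a limit with nontrivial root if and only if (W) holds and $X$ has unbounded variation. The limit is the $\nu$-cascade $\mathbf Z=(Z_u,D_u)$ with the root given in (a).*

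(c) *If the conditions of (b) hold and $E[\xi^c+\xi^m]\le1$ for all $n$, the convergence holds in $\ell^1_\infty$. In particular, the ranked sizes of all the allelic families, divided by $r_n$, converge in law in $\ell^1$.*

(d) *If (W) holds and $Y$ is deterministic, then $\mathbf A^n\to\mathbf Z$ in finite-dimensional distributions, whatever the variation of $X$. For independent mutations with $p_n\to0$, (W) forces $Y_t=t\lim_n r_np_n/a_n$.*

Now assume the hypotheses of (c). For large $n$,
$$m_n:=EM=\frac{E\xi^m}{1-E\xi^c}\in(0,1].$$
Conditioning on the existence of mutants at level $j$ and letting $j\to\infty$ gives the $Q$-process $P_n^\uparrow$ of [10]. On the levels up to $K$ it has density
$$W_K^n=m_n^{-K-1}\sum_{|u|=K}d_u/a_n.$$
Put $m=ED_\varnothing\in(0,1]$ and $\nu^\uparrow(dt,dy)=m^{-1}y\,\nu(dt,dy)$. We shall see that $\nu^\uparrow$ is a probability measure.

Define $\mathbf Z^\uparrow$ as a cascade with a spine starting at the root:

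- The root is the sum of $(Z_\varnothing,D_\varnothing)$ and an independent $\nu^\uparrow$-variable.
- Every vertex has Poisson children as before.
- Each spine vertex has one extra child, with an independent mark of law $\nu^\uparrow$. This child is ranked among its siblings and continues the spine.

**Theorem 2.** *Assume the hypotheses of Theorem 1(c). If $m_n\to m$, then under $P_n^\uparrow$ the tree $\mathbf A^n$ converges in law to $\mathbf Z^\uparrow$ in $\ell^1_K$, for every finite $K$. Otherwise $d_\varnothing/a_n$ is not tight under $P_n^\uparrow$.*

### 2.2 A fixed offspring law

Fix $\xi$ with $E\xi=1$, $P(\xi=1)<1$, generating function $f$ and tail $\bar F(x)=P(\xi>x)$. Mutations are independent with $p=p_n\to0$, and $a=a_n\to\infty$. For $\alpha\in[1,2]$, the law is in the $\alpha$-stable domain of attraction when

**(H$_\alpha$)** $x\mapsto E[\xi^2;\xi\le x]$ is regularly varying with index $2-\alpha$.

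For $\alpha<2$ this means that $\bar F$ is regularly varying with index $-\alpha$. Define
$$\psi(s)=f(1-s)-1+s,\qquad \eta(x)=x\psi(1/x),\qquad R(x)=\frac{x}{p+\eta(x)},\qquad \rho=\frac{p}{\eta(a)}.$$
By convexity of $\psi$, the function $\eta$ decreases continuously to $0$.

At level $k$ we divide sizes by $r_k$ and degrees by $N_{k+1}:=p\,r_k$. Here the subscript is the level, and the dependence on $n$ is implicit. The scales and the limit depend on the regime.

**Regime I:** $1<\alpha\le2$ and $\rho\to0$. Put $N_0=a$ and $r_k=1/\psi(1/N_k)$. Let
$$Ee^{-qZ_\varnothing}=e^{-q^{1/\alpha}},\qquad \mu(dt)=\frac{t^{-1-1/\alpha}}{\alpha\Gamma(1-1/\alpha)}\,dt.$$

**Regime II:** $1<\alpha\le2$ and $\rho\to c\in(0,\infty)$. Put $r_k=a/p$. Let $\kappa$ be the inverse of $\lambda\mapsto\lambda+\lambda^\alpha/c$. Let $g_\alpha$ be the density on $\mathbb R$ with Laplace transform $e^{\lambda^\alpha}$. Let
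$$Ee^{-qZ_\varnothing}=e^{-\kappa(q)},\qquad \mu(dt)=c^{1/\alpha}t^{-1-1/\alpha}g_\alpha\big(c^{1/\alpha}t^{1-1/\alpha}\big)\,dt.$$

**Regime III:** either $1<\alpha<2$ and $\rho\to\infty$, or $\alpha=1$ with no condition on $\rho$. Put $r_0=R(a)$. For $k\ge1$ put $r_k=R(b_k)$, where $b_k$ is the least integer $x\ge1$ with $N_k\bar F(x)\le p+\eta(x)$. Let
$$Z_\varnothing=1,\qquad\mu(dt)=\alpha t^{-1-\alpha}dt.$$

**Theorem 3.** *Assume (H$_\alpha$) and one of the three regimes. Let $(Z_u)$ be the tree-indexed CSBP with the corresponding root and reproduction measure $\mu$. Let $K\ge0$, and suppose that $N_k\to\infty$ for $1\le k\le K$. Then, jointly in finite-dimensional distributions,*
$$(A_u/r_{|u|})_{|u|\le K}\Rightarrow(Z_u)_{|u|\le K},\qquad (d_u/N_{|u|+1})_{|u|<K}\Rightarrow(Z_u)_{|u|<K}.$$
*If $N_{K+1}\to\gamma\in[0,\infty)$, then, jointly with the above, the degrees $(d_u)_{|u|=K}$ converge to conditionally independent Poisson variables with means $\gamma Z_u$.*

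*In Regime II, and in Regime III with $\alpha>1$, every $N_k$ tends to infinity. In Regime II the convergence holds in $\ell^1_\infty$, and Theorem 2 applies with $m_n=m=1$.*

For $\alpha<2$, every sequence with $a_n\to\infty$ and $p_n\to0$ has a subsequence covered by Theorem 3. We do not treat $\alpha=2$ with $\rho\to\infty$.

The parameters (2) give $\rho=n^{(\alpha-1)^2-1+o(1)}\to0$, which is Regime I. The reproduction measure proposed in [10] therefore does occur, but each level needs its own scale. In particular $r_0=n^{\alpha(\alpha-1)+o(1)}$, so $A_\varnothing/r(n)\to0$. Also $N_1=n^{\alpha^2-\alpha-1+o(1)}$. Hence, if $\alpha<(1+\sqrt5)/2$, with probability tending to one no mutation occurs at all under (2).

**Theorem 4.** *Fix a critical law with $P(\xi=1)<1$. Take independent mutations with $p_n\to0$ and $p_{n+1}/p_n\to1$. The following are equivalent.*

1. *There are $a_n,r_n\to\infty$ such that $\mathbf A^n$ converges in law in $\ell^1_1$ to a limit with nontrivial root.*
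2. *(H$_\alpha$) holds for some $\alpha\in(1,2]$.*

*Any such sequence $a_n$ is in Regime II.*

In the *mother-dependent model* [7, 9] there are finitely many types. A mutant child of a type-$i$ mother takes type $j$ with probability $P_{ij}$. Start with $a_n(i)$ ancestors of type $i$, where $\sum_ia_n(i)=a_n$ and $a_n(i)/a_n\to x_i$. As observed in [9], this model is a colouring of the infinite-alleles model. Its families form independent trees of alleles, one for each initial type, coloured by an independent $P$-Markov chain run along the branches.

**Corollary 5.** *In Regime II, the rescaled forest converges in $\ell^1_\infty$, jointly with its colours. The limit consists of independent cascades with root exponents $x_i\Phi$, coloured in the same way. Conditioned on non-extinction, the forest converges in every $\ell^1_K$, $K<\infty$. In that limit, tree $i$ is chosen with probability $x_i$ and receives a spine as in Theorem 2.*

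## 3. Tools

We use the following standard facts.

**(F1)** [13, Chapters 15–16] Suppose that a sum of $k_n\to\infty$ i.i.d. copies of a random vector $\zeta_n$ converges in law. Then the limit is infinitely divisible, and the associated random walks converge in the Skorokhod sense to the corresponding Lévy process. Moreover $k_nP(\zeta_n\in B)$ converges to the Lévy measure of $B$, for every continuity set $B$ bounded away from the origin.

**(F2)** [2, Chapter VII] Let $X$ be a nonzero Lévy process without negative jumps, with $EX_1\le0$. Let $\phi$ be the inverse of $\lambda\mapsto\log Ee^{-\lambda X_1}$. Then $X$ has unbounded variation if and only if $\phi(q)/q\to0$ as $q\to\infty$. The passage time $\tau_x$ below $-x$ satisfies $Ee^{-q\tau_x}=e^{-x\phi(q)}$ and Kendall's identity
$$tP(\tau_x\in dt)\,dx=xP(-X_t\in dx)\,dt,\qquad t,x>0.$$

**Lemma 6.** *Let $\zeta_n$ be random points of $\mathbb R_+^2$, let $k_n\to\infty$, and put $\nu_n=k_nP(\zeta_n\in\cdot)$. Let $\nu$ be carried by $\{t>0\}$. Suppose that $\nu_n\to\nu$ weakly, as finite measures on $\{t>\varepsilon\}$, for all but countably many $\varepsilon>0$. Let $j_n/k_n\to z<\infty$. Then $j_n$ ranked independent copies of $\zeta_n$ converge in finite-dimensional distributions to the ranked atoms of a Poisson measure of intensity $z\nu$, in each of these cases:*

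(i) *$z>0$, and the first marginal of $\nu$ is infinite and has no atoms;*

(ii) *$z=0$, and $\sup_n\nu_n(y>\varepsilon)<\infty$ for all $\varepsilon>0$;*

(iii) *for some $c$, $\nu_n(|y-ct|>\varepsilon)\to0$ for all $\varepsilon>0$.*

*Proof.* By the Poisson limit theorem, the point process of the copies converges on $\{t>\varepsilon\}$. So the ranked first coordinates converge in all cases.

In case (i), any fixed number of leading atoms lie in $\{t>\varepsilon\}$ with probability tending to one as $\varepsilon\downarrow0$. Their first coordinates are distinct, so ranking is almost surely continuous at the limit. In cases (ii) and (iii), a union bound shows that the maximum over the copies of $y$, respectively $|y-ct|$, tends to zero in probability. ∎

A finite-dimensional marginal of the tree involves finitely many sibling groups. Given the earlier levels, the groups at one level are independent and depend only on the parents' degrees. Lemma 6 allows arbitrary sequences $j_n$. By Skorokhod representation and induction on the level, the tree therefore converges in finite-dimensional distributions once the root converges and Lemma 6 applies at each level.

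**Lemma 7.** *Let $x^n,x$ be random nonnegative summable arrays on a countable set. If $x^n\to x$ in finite-dimensional distributions and $\|x^n\|_1\Rightarrow\|x\|_1$, then $x^n\Rightarrow x$ in $\ell^1$.*

*Proof.* Realise the coordinatewise convergence almost surely. Fatou's lemma gives $\liminf\|x^n\|_1\ge\|x\|_1$. Hence the positive part of $e^{-\|x^n\|_1}-e^{-\|x\|_1}$ tends to zero in $L^1$. The mean of this difference also tends to zero, so $\|x^n\|_1\to\|x\|_1$ in probability. Now apply Scheffé's lemma along almost surely convergent subsequences. ∎

**Lemma 8.** *Let $F_n\to F$ pointwise, where all these functions are convex and continuous on $[0,\infty)$. Suppose $F(0)<q$ and $F(\infty)=\infty$. Then $F=q$ has a unique solution $x$, and any solutions $x_n$ of $F_n=q$ converge to $x$.*

*Proof.* By convexity, $F<q$ on $[0,x)$ and $F>q$ on $(x,\infty)$. For small $\varepsilon$ and large $n$ we have $\max(F_n(0),F_n(x-\varepsilon))<q<F_n(x+\varepsilon)$. Convexity then gives $|x_n-x|<\varepsilon$. ∎

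## 4. Proof of Theorem 1

Put
$$\Psi_n(\lambda,\theta)=\log Ee^{-\lambda X^n-\theta Y^n}=r\log\big[e^{\lambda/a}g(e^{-\lambda/a},e^{-\theta/a})\big],$$
$$\Phi_n(q,\theta)=-a\log\varphi(e^{-q/r},e^{-\theta/a}).$$
The rescaled root has Laplace transform $e^{-\Phi_n}$. Equation (1) becomes the exact identity
$$\Psi_n(\Phi_n(q,\theta),\theta)=q,\qquad q,\theta\ge0.\tag{3}$$

**Step 1: convergence of Laplace transforms.** Suppose that $(X^n,Y^n)$ converges in law, possibly to a trivial limit. Let
$$I_n=-\min_{0\le j\le r}\sum_{i\le j}(\xi_i^c-1).$$
The walk moves down only by unit steps. The strong Markov property therefore gives $P(I_n\ge i+j)\le P(I_n\ge i)P(I_n\ge j)$. By (F1), $I_n/a$ is tight. So for each $\varepsilon>0$ there is an integer $L$ with $P(I_n\ge jLa)\le\varepsilon^j$ for all $n$ and $j$. Hence $\sup_nEe^{-\lambda X^n}<\infty$ for every $\lambda\ge0$.

By uniform integrability, $\Psi_n\to\Psi$ locally uniformly on $\mathbb R_+^2$. The negative parts of $X^n$ are uniformly integrable, so Fatou's lemma gives $EX_1\le0$. Likewise $E[X_1+Y_1]\le0$ if $E[\xi^c+\xi^m]\le1$ for all $n$.

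**Step 2: (W) implies convergence of the root.** Since $EX_1\le0$ and $X_1\not\equiv0$, Jensen's inequality gives $\Psi(\lambda,0)>0$ for $\lambda>0$. By convexity, $\Psi(\cdot,0)$ increases to infinity.

Let $\Pi$ be the Lévy measure of $(X,Y)$ and $c_Y$ the drift of $Y$. The Lévy–Khintchine formula gives
$$0\le\Psi(\lambda,\theta)-\Psi(\lambda,\theta+s)=c_Ys+\int e^{-\lambda x-\theta y}(1-e^{-sy})\,\Pi(dx,dy)\le C(s),\tag{4}$$
where $C(s)=-\Psi(0,s)$. Thus $\Psi(\cdot,\theta)$ tends to infinity. By (3) and Lemma 8, $\Phi_n(q,\theta)\to\Phi(q,\theta)$ for $q>0$. By (4),
$$\Phi(q,0)\le\Phi(q,\theta)\le\Phi(q+C(\theta),0).\tag{5}$$
So $\Phi$ tends to zero at the origin, and the root converges in law.

We have $\Phi(1,0)>0$. We also have $\Phi(0,1)>0$, because $\Psi(\Phi(0,1),1)=0>\Psi(0,1)$. The limit is therefore nontrivial. By (F1) it is infinitely divisible:
$$\Phi(q,\theta)=\beta_1q+\beta_2\theta+\int(1-e^{-qt-\theta y})\,\nu(dt,dy).$$
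Moreover $\nu_n:=aP((T/r,M/a)\in\cdot)$ converges to $\nu$ away from the origin.

**Step 3: convergence of the root implies (W).** Suppose that the root has a nontrivial limit with transform $e^{-\Phi}$. Put $\lambda_n=\Phi_n(1,0)$, so that $\lambda_n\to\Phi(1,0)>0$. By (3), $Ee^{-\lambda_nX^n}=e$, so $E(X^n)^-$ is bounded. Since $EX^n\le0$, the sequence $X^n$ is bounded in $L^1$ and hence tight.

Fix a small $\theta>0$ and put $\lambda_n'=\Phi_n(0,\theta)$. Then $2\lambda'_n\le\lambda_n$ for large $n$. By (3), Cauchy–Schwarz and Jensen,
$$1=\big(Ee^{-\lambda_n'X^n-\theta Y^n}\big)^2\le e^{2\lambda_n'/\lambda_n}\,Ee^{-2\theta Y^n}.$$
Thus $\liminf_nEe^{-2\theta Y^n}\ge e^{-2\Phi(0,\theta)/\Phi(1,0)}$, which tends to 1 as $\theta\downarrow0$. So $Y^n$ is tight.

By Step 1 and (3), the exponent $\Psi$ of any subsequential limit satisfies $\Psi(\Phi(q,\theta),\theta)=q$. The function $\Phi$ is continuous, and strictly increasing in $q$. So this identity determines $\Psi$ on a nonempty open set, and by analyticity it determines the limit law.

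Taking $(q,\theta)=(1,0)$ shows that $X_1\not\equiv0$. If $Y_1\equiv0$, then $\Psi(\Phi(0,1),0)=0$. This is impossible, because $\Phi(0,1)>0$ and $\Psi(\cdot,0)>0$ on $(0,\infty)$. Part (a) is proved.

*Remark.* Step 2 uses only the pointwise convergence $\Psi_n\to\Psi$, where $\Psi$ is the exponent of a nontrivial process $(X,Y)$ of the stated form with $EX_1\le0$. By Step 3, such convergence implies (W).

**Step 4: the measure $\nu$ when $X$ has unbounded variation.** Write $\phi=\Phi(\cdot,0)$. By (F2), $\beta_1=0$. By (5) and the concavity of $\phi$,
$$\beta_2\theta+\int_{\{t=0\}}(1-e^{-\theta y})\,d\nu=\lim_{q\to\infty}[\Phi(q,\theta)-\phi(q)]\le\lim_{q\to\infty}C(\theta)\phi'(q)=0.$$
So $\Phi$ has no drift, and $\nu$ is carried by $\{t>0\}$. Its first marginal $\nu^{(1)}$ is infinite because $\phi$ is unbounded.

We claim that $\nu^{(1)}$ has no atoms. Kendall's identity gives
$$\int_0^\infty e^{-qt}P(X_t<0)\,dt=\int_0^\infty x^{-1}E[\tau_xe^{-q\tau_x}]\,dx=\frac{\phi'(q)}{\phi(q)}.$$
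The function $t\mapsto\nu^{(1)}(t,\infty)$ has Laplace transform $\phi(q)/q$. The function $t\mapsto\int_{(0,t]}s\,\nu^{(1)}(ds)$ has Laplace transform $\phi'(q)/q$. Hence, for almost every $t$,
$$\int_{(0,t]}s\,\nu^{(1)}(ds)=\int_0^t\nu^{(1)}(s,\infty)\,P(X_{t-s}<0)\,ds.$$
The right side is continuous, being the convolution of a locally integrable function with a bounded one. The left side is right-continuous. So the two sides agree everywhere, and the claim follows.

Lemma 6(i) and (ii) now give $\mathbf A^n\to\mathbf Z$ in finite-dimensional distributions.

**Step 5: sufficiency in (b).** Let $S_K$ denote the sum of both coordinates over the levels up to $K$. Fix $s>0$ and put $v_{n,K}=-\log Ee^{-sS_K(\mathbf A^n)}$. The branching property gives
$$v_{n,-1}=0,\qquad v_{n,K}=\Phi_n(s,s+v_{n,K-1}).\tag{6}$$
Define $v_K$ by the same recursion with $\Phi$ in place of $\Phi_n$.

Since $\Phi$ has no drift, the exponential formula for Poisson measures gives, by induction,
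$$E[e^{-sS_K(\mathbf Z)}\mid Z_\varnothing,D_\varnothing]=e^{-sZ_\varnothing-(s+v_{K-1})D_\varnothing}.$$
Thus $Ee^{-sS_K(\mathbf Z)}=e^{-v_K}$. Since $\Phi_n\to\Phi$ locally uniformly, $v_{n,K}\to v_K$. Also $v_K\to0$ as $s\downarrow0$. So $S_K(\mathbf A^n)\Rightarrow S_K(\mathbf Z)<\infty$, and Lemma 7 applies.

**Step 6: necessity in (b).** By (a), (W) holds. For $\varepsilon\le1$, let $h_\varepsilon=\sum_j(|t_j|\wedge\varepsilon)$, where the $t_j$ are the first coordinates at level 1. This functional is continuous on $\ell^1_K$ and decreases to zero as $\varepsilon\downarrow0$. We have
$$aE[(T/r)\wedge\varepsilon]\ge\varepsilon aE[1-e^{-T/(\varepsilon r)}]\longrightarrow\varepsilon\Phi(1/\varepsilon,0)\ge\beta_1.$$
Condition on $d_\varnothing$ and use $e^{-x}\le1-x/2$ on $[0,1]$. This gives
$$\limsup_nEe^{-h_\varepsilon(\mathbf A^n)}\le Ee^{-\beta_1D_\varnothing/2}.$$
By the assumed $\ell^1_K$ convergence, the left side tends to 1 as $\varepsilon\downarrow0$. Since $D_\varnothing\not\equiv0$, we get $\beta_1=0$. By (F2), $X$ has unbounded variation.

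**Step 7: part (c).** The process $X+Y$ has unbounded variation, so it is nonzero. In particular $\xi^c+\xi^m\not\equiv1$ for large $n$, and the population is then finite. By Step 1, $X+Y$ has nonpositive mean. Hence $\Psi(v,v)$ is positive for $v>0$ and tends to infinity.

Fix $s>0$, and put $F_n(v)=\Psi_n(v,s+v)$ and $F(v)=\Psi(v,s+v)$. These functions are convex. We have $F(0)\le0$, and $F(\infty)=\infty$ by (4). Let $v^*$ be the solution of $F=s$.

If $w>v^*$, then $F_n(w)>s$ for large $n$. By (3) and convexity, $\Phi_n(s,s+w)<w$. By (6), $v_{n,K}<w$ for all $K$. The increasing limit $v_{n,\infty}$ is therefore finite and solves $F_n=s$. Lemma 8 gives $v_{n,\infty}\to v^*$. The same argument with $\Phi$ gives $\lim_Kv_K=v^*$.

For fixed $w>0$, $\Psi(w,s+w)-s\to\Psi(w,w)>0$ as $s\downarrow0$. Hence $v^*\to0$ as $s\downarrow0$. So $S_\infty(\mathbf A^n)\Rightarrow S_\infty(\mathbf Z)<\infty$, and Lemma 7 applies. The last assertion of (c) follows because decreasing rearrangement is a contraction in $\ell^1$.

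**Step 8: part (d).** If $Y_t=ct$, then $\Phi(q,\theta)=\Phi(q+c\theta,0)$. So $\nu$ is carried by the line $y=ct$, and Lemma 6(iii) applies.

For independent mutations, $g(x,y)$ depends only on $(1-p)x+py$. Define $\lambda_n$ by $(1-p)(1-e^{-\lambda_n/a})=p(1-e^{-\theta/a})$. Then $\lambda_n\sim p\theta\to0$, and
$$\Psi_n(0,\theta)=\Psi_n(\lambda_n,0)-r\lambda_n/a=o(1)-(1+o(1))\,\theta rp/a.$$
So $rp/a$ converges and $\Psi(0,\theta)=-\theta\lim rp/a$. ∎

## 5. Proof of Theorem 2

By Step 4, $m=\int y\,d\nu$. So $\nu^\uparrow$ is a probability measure, and $W_K=m^{-K-1}\sum_{|u|=K}D_u$ has mean 1.

Suppose $m_n\to m$. Level sums are continuous on $\ell^1_K$, so $(\mathbf A^n,W_K^n)\Rightarrow(\mathbf Z,W_K)$. The densities and their limit are nonnegative with mean 1, so the densities are uniformly integrable. Hence the conditioned laws converge to the law of $\mathbf Z$ weighted by $W_K$.

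We identify this law by the spine method of [15]. Write $W_K$ as a sum over paths from the root to level $K$. Apply at each of the $K$ steps the Mecke formula for a Poisson measure $\mathcal N$ of intensity $z\nu$:
$$E\sum_{x\in\mathcal N}G(x,\mathcal N)=z\int EG(x,\mathcal N+\delta_x)\,\nu(dx).$$
Each step adds one distinguished child to an unchanged Poisson family. The marks along the path get the joint law
$$\frac{y_0}{m}P(Z_\varnothing\in dt_0,D_\varnothing\in dy_0)\prod_{i=1}^K\frac{y_i}{m}\,\nu(dt_i,dy_i).$$
The first factor has Laplace transform $e^{-\Phi}\partial_\theta\Phi/m$, and $\partial_\theta\Phi/m$ is the transform of $\nu^\uparrow$. The weighted law is therefore that of $\mathbf Z^\uparrow$.

Conversely,
$$E[d_\varnothing/a;\ d_\varnothing/a>L]=m_nP_n^\uparrow(d_\varnothing/a>L),$$
and $m_n\le1$. Tightness under $P_n^\uparrow$ thus makes $d_\varnothing/a$ uniformly integrable under the original laws. This gives $m_n\to m$. ∎

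## 6. Proof of Theorem 3

We have $\psi(0)=\psi'(0)=0$ and $\psi''(s)=E[\xi(\xi-1)(1-s)^{\xi-2}]$. By Karamata's Tauberian theorem, (H$_\alpha$) is equivalent to regular variation of $\psi''$ at $0$ with index $\alpha-2$. By Karamata's integration theorem, $\psi'$ and $\psi$ then vary regularly with indices $\alpha-1$ and $\alpha$. The same theorems [6, §§1.5–1.7] give, as $s\downarrow0$,
$$s\psi'(s)\sim\alpha\psi(s),\qquad\text{and, for }\alpha<2,\quad s^2\psi''(s)\sim\alpha\Gamma(2-\alpha)\bar F(1/s).\tag{7}$$

### 6.1 Regime II

Put $w=1-e^{-\lambda/a}$ and $v=1-e^{-\theta/a}$. Since $g(x,y)=f((1-p)x+py)$,
$$\Psi_n(\lambda,\theta)=r\log\Big(1+\frac{p(w-v)+\psi((1-p)w+pv)}{1-w}\Big).\tag{8}$$
With $r=\lfloor a/p\rfloor$, this converges to $\lambda-\theta+\lambda^\alpha/c$. By the remark after Step 3, (W) holds. Here $Y_t=t$, and $X$ is a stable process with drift $-1$, which has unbounded variation.

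Theorem 1(c) applies with $\Phi(q,\theta)=\kappa(q+\theta)$. Also $m=\kappa'(0)=1=m_n$, so Theorem 2 applies.

Let $\pi_t$ be the density of $X_t$. Kendall's identity gives $x^{-1}P(\tau_x\in dt)=t^{-1}\pi_t(-x)\,dt$. Letting $x\downarrow0$ gives $\mu(dt)=t^{-1}\pi_t(0)\,dt$, which is the stated formula.

### 6.2 Family sizes in Regimes I and III

**Proposition 9.** *Assume (H$_\alpha$). Let $p\to0$, $b\to\infty$ and $r\sim R(b)$. Consider two cases.*

(A) *$\alpha>1$, $p/\eta(b)\to0$ and $N\sim b$.*

(B) *Either $\alpha=1$, or $1<\alpha<2$ and $p/\eta(b)\to\infty$. In both situations, $N\sim(p+\eta(b))/\bar F(b)$.*

*Take $Z_\varnothing$ and $\mu$ from Regime I in case (A), and from Regime III in case (B). Then a sum of $\lfloor b\rfloor$ independent copies of $T/r$ converges in law to $Z_\varnothing$. Moreover $NP(T/r\in\cdot)\to\mu$ weakly on $(\varepsilon,\infty)$, for every $\varepsilon>0$.*

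*Proof.* Let $w(q)=E[1-e^{-qT}]$. By (1), $H(w(q))=q$, where
$$H(w)=\log\Big(1+\frac{G(w)}{1-w}\Big),\qquad G(w)=pw+\psi((1-p)w).$$
Direct computation gives
$$H'=\frac{(1-w)G'+G}{(1-w)(1-w+G)}>0,\qquad H''=\frac{G''}{1-w+G}-\frac{(1-G')^2}{(1-w+G)^2}+\frac1{(1-w)^2}.$$
We have $0\le G\le wG'$ and $G'\le1$. So, as $w\to0$ and uniformly in $p$,
$$H\sim G,\qquad H'\sim G',\qquad H''=(1+o(1))G''+O(1).$$
By regular variation,
$$rH(\lambda/b)\sim\frac{p\lambda+\eta(b)\lambda^\alpha}{p+\eta(b)}.$$
This tends to $\lambda^\alpha$ in case (A) and to $\lambda$ in case (B). Since $H$ is increasing, $b\,w(q/r)$ tends to $q^{1/\alpha}$ and to $q$ respectively. This proves the first claim. In case (A) the second claim follows from (F1).

In case (B) the limit of the sum is deterministic, so we use the second derivative to find the largest families. At the point $w=w(q/r)\sim q/b$, (7) gives
$$G'(w)\sim p+\eta(b)\sim b/r,\qquad G''(w)\sim\alpha\Gamma(2-\alpha)\,q^{\alpha-2}\,b^2\bar F(b)\to\infty.$$
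Differentiating $H(w(q))=q$ twice gives $E[T^2e^{-qT}]=H''(w(q))/H'(w(q))^3$. Therefore
$$E[(T/r)^2e^{-qT/r}]\sim\frac{\bar F(b)}{p+\eta(b)}\,\alpha\Gamma(2-\alpha)\,q^{\alpha-2},\qquad q>0.\tag{9}$$
Now $\alpha\Gamma(2-\alpha)q^{\alpha-2}=\int e^{-qt}t^2\mu(dt)$. The continuity theorem for Laplace transforms of measures [11, XIII.1] gives $NP(T/r\in\cdot)\to\mu$ vaguely on $(0,\infty)$.

It remains to exclude escape of mass to infinity. Put $V_n(x)=E[(T/x)^2e^{-T/x}]$, and take any sequence $x=x_n\ge r$. The function $R$ increases continuously to infinity, so there is $b'\ge b$ with $R(b')=xR(b)/r\sim x$. Since $\eta$ decreases, (9) also holds with $(b',x)$ in place of $(b,r)$. Taking $q=1/2$ and $q=1$ gives $V_n(2x)/V_n(x)\to2^{-\alpha}\le1/2$.

The sequence $x_n$ was arbitrary. Hence, for large $n$, $V_n(2x)\le\frac23V_n(x)$ for all $x\ge r$. Since $P(x<T\le2x)\le eV_n(x)$, summing over dyadic intervals gives
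$$NP(T>2^jr)\le3e\,(2/3)^j\,NV_n(r).$$
By (9), $NV_n(r)$ is bounded. This completes the proof. ∎

### 6.3 Adding the degrees

**Proposition 10.** *Keep the hypotheses of Proposition 9. If $pr\to\infty$, both of its limits hold for the pair $(T/r,M/(pr))$, and the second coordinate of the limit equals the first. If $pr\to\gamma<\infty$, both hold for $(T/r,M)$, and the second coordinate of the limit is Poisson with mean $\gamma t$ given that the first is $t$.*

*Proof.* We change the parameter $p$, as is usual for percolation clusters. A family with $(T,M)=(t,j)$ has $t-1$ unmutated edges and $j$ mutated outgoing edges. Hence
$$P_p(T=t,M=j)=c_{t,j}(1-p)^{t-1}p^j,$$
where $c_{t,j}$ does not depend on $p$. For $z\in(0,1]$ and $p'=pz$, it follows that
$$E_p[z^M;T=t]=\Big(\frac{1-p}{1-p'}\Big)^{t-1}P_{p'}(T=t).\tag{10}$$

Fix $\theta\ge0$. If $pr\to\infty$, take $z=e^{-\theta/(pr)}$ and $\delta=\theta$. If $pr\to\gamma$, take $z=e^{-\theta}$ and $\delta=\gamma(1-e^{-\theta})$. In both cases $r(p-p')\to\delta$.

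Since $1/r\sim(p+\eta(b))/b$, we have $p-p'=o(p+\eta(b))$. So the hypotheses of Proposition 9 hold for $p'$ with the same $b$, $r$ and $N$. By (10), for $q\ge0$,
$$NE_p[e^{-qT/r}z^M;\ T>\varepsilon r]\longrightarrow\int_\varepsilon^\infty e^{-(q+\delta)t}\mu(dt).$$
For a sum of $\lfloor b\rfloor$ copies, (10) holds with exponent $t-\lfloor b\rfloor$. Since $b/r\to0$, the corresponding transform tends to $Ee^{-(q+\delta)Z_\varnothing}$. These are the Laplace transforms of the claimed limits. ∎

### 6.4 Conclusion in Regimes I and III

We check the hypotheses of Proposition 9 at each level $k\le K$. At the root we take $b=a$.

In Regime I, take $b=N=N_k$. If $p/\eta(N_k)\to0$, then $N_{k+1}=N_kp/\eta(N_k)\le N_k$ for large $n$. Since $\eta$ decreases, $p/\eta(N_{k+1})\to0$ for $k<K$. So (A) holds at each level by induction.

In Regime III, take $b=b_k$ and $N=N_k$ for $k\ge1$. Since $N_k\to\infty$ and $\bar F>0$, we have $b_k\to\infty$. By minimality,
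$$N_k\bar F(b_k)\le p+\eta(b_k)\le N_k\bar F(b_k-1).$$
Hence $N_k\bar F(b_k)\sim p+\eta(b_k)$. For $\alpha=1$ this is all that (B) requires.

For $1<\alpha<2$, we have $N_1\sim a$, so $N_1\to\infty$ and $p/\eta(N_1)\to\infty$. Suppose that the same two limits hold for $N_k$. By (7), $\eta(x)\sim Cx\bar F(x)$ for a constant $C>0$. Therefore
$$N_k/(Cb_k)\sim1+p/\eta(b_k).$$
If $p/\eta(b_k)$ were bounded along a subsequence, we would have $b_k\asymp N_k$ there, contradicting $p/\eta(N_k)\to\infty$. So (B) holds at level $k$. Also $N_{k+1}=pR(b_k)\sim b_k$, which continues the induction.

In both regimes $\mu$ is infinite and has no atoms, and every $Z_u$ is almost surely positive. Proposition 10 and Lemma 6(i), applied level by level, prove the theorem. ∎

## 7. Proofs of Theorem 4 and Corollary 5

*Proof of Theorem 4.* If (H$_\alpha$) holds with $\alpha>1$, choose $a_n$ with $\eta(a_n)\sim p_n$ and apply Regime II.

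Conversely, assume the convergence. By Theorem 1, (W) holds, $X$ has unbounded variation, and $r_np_n/a_n$ has a limit in $(0,\infty)$. Take $\theta=\lambda$ in (8). The locally uniform convergence of Step 1 gives
$$r_n\psi(\lambda/a_n)\to\Psi(\lambda,\lambda).$$
By Step 7 this limit is positive for $\lambda>0$. With $c_n=r_n/a_n$, we therefore have
$$c_n\eta(a_nx)\to x\Psi(1/x,1/x)\in(0,\infty)\quad(x>0),\qquad c_{n+1}/c_n\to1.$$

We now use [11, VIII.8, Lemma 3]. It states that if $U$ is monotone, $a_n\to\infty$, $c_{n+1}/c_n\to1$ and $c_nU(a_nx)$ has a finite positive limit for all $x>0$, then $U$ varies regularly and the limit is a constant times a power of $x$.

Thus $\Psi(\lambda,\lambda)=C\lambda^\alpha$ for some $\alpha$, and $\psi$ varies regularly at $0$ with index $\alpha$. The Lévy–Khintchine formula forces $\alpha\le2$. Unbounded variation of $X+Y$ forces $\alpha>1$.

Both $\psi'$ and $\psi''$ are monotone. Two applications of the monotone density theorem [6, §1.7] show that $\psi''$ varies regularly with index $\alpha-2$, which is (H$_\alpha$). Finally,
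$$\rho=\frac{r_np_n/a_n}{r_n\psi(1/a_n)}$$
converges to a limit in $(0,\infty)$. ∎

*Proof of Corollary 5.* Keep the normalisation of Regime II, but let the root be a sum of $a_n(i)$ copies of $(T,M)$. This multiplies the Laplace exponents of the root and of $S_K$ by $a_n(i)/a_n$, and leaves the transitions unchanged. Steps 4, 5 and 7 therefore give the convergence of each tree.

The trees are independent. The colours are independent of the sizes and degrees, and their law does not depend on $n$. This proves the first claim.

The density of the conditioned forest is $a_n^{-1}$ times the sum of the degrees at level $K$ over all the trees. It does not involve the colours, so the proof of Theorem 2 applies. The terms from tree $i$ have limiting total mass $x_i$ and place the spine in that tree. ∎
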